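\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On a short proof of edge universality for the deformed Gaussian Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it 2020 Mathematics Subject Classification.} Primary 60B20; Secondary 15B52}

\begin{abstract}
We give a short proof of T.~Shcherbina's theorem on the Airy statistics of
$H_n=H_n^{(0)}+M_n$, where $M_n$ is a GUE matrix and $H_n^{(0)}$ is a hermitian matrix,
non-random or independent of $M_n$. The proof covers inner and outer edges, correlation
functions, and gap probabilities of both microscopic and macroscopic intervals. All contours
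are made of straight rays that do not depend on the individual eigenvalues of $H_n^{(0)}$.
One elementary inequality for the function $(1+u)e^{-u+u^2/2}$ bounds the integrand along
their whole length, and the theorem follows by dominated convergence.
\end{abstract}

\section{Introduction}

The deformed Gaussian Unitary Ensemble is the random matrix
\begin{equation}\label{H}
H_n=H_n^{(0)}+M_n .
\end{equation}
Here $M_n$ is an $n\times n$ hermitian matrix with density proportional to
$\exp\{-n\operatorname{Tr}M_n^2/2\}$, and $H_n^{(0)}$ is a hermitian matrix, non-random or
independent of $M_n$. We write $\lambda_1,\dots,\lambda_n$ and $h_1,\dots,h_n$ for the
eigenvalues of $H_n$ and $H_n^{(0)}$, suppressing their dependence on $n$. Their Normalized
Counting Measures are $N_n=n^{-1}\sum_j\delta_{\lambda_j}$ and
$N_n^{(0)}=n^{-1}\sum_j\delta_{h_j}$.

The global regime is classical. If $N_n^{(0)}$ tends weakly to a non-random probability measure
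$N^{(0)}$, then $N_n$ tends weakly in probability to a non-random measure $N$. Let
$f(z)=\int(\lambda-z)^{-1}N(d\lambda)$, and let $f^{(0)}$ and $f_n^{(0)}$ be the same transforms
of $N^{(0)}$ and $N_n^{(0)}$. Then \cite{Pa}
\begin{equation}\label{Pastur}
f(z)=f^{(0)}(z+f(z)),\qquad \Im z>0 .
\end{equation}
The function $f$ extends continuously to $\Im z\ge0$, and $N$ has the density
$\rho(\lambda)=\pi^{-1}\Im f(\lambda+i0)$ \cite{Bi}.

Airy statistics at the edges of $\supp N$ were obtained in \cite{BK} for $H_n^{(0)}$ with two
distinct eigenvalues. Johansson \cite{Jo12} treated the rightmost edge, with Wigner matrices
$H_n^{(0)}$ as the application. The result for general $H_n^{(0)}$, at inner edges as well as
outer ones, is due to Shcherbina \cite{Sh}. Capitaine and P\'ech\'e \cite{CP} later removed her
assumption on the rate of convergence by centering at an $n$-dependent edge. Multi-time
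versions under weaker assumptions are given in \cite{CNV,NV}, and non-Gaussian models are
treated by means of local laws in \cite{LS,AEKS}.

In the Gaussian case the general proofs start from a double contour integral for the
correlation kernel, and most of the work goes into the contours. In \cite{Sh} one of them is
the curve on which $z-f_n^{(0)}(z)$ is real. One has to bound its length, locate the saddle
point for finite $n$, straighten the curve near that point, and estimate the remaining pieces.
The contour of \cite{CNV} is built from the same kind of curve. The saddle point analysis of
\cite{CP} rests on a detailed comparison of $\supp N$ with its analogue for finite $n$. For
Wishart matrices, \cite{HHN} obtains the contours from the maximum principle. The proof below
needs none of these steps.

Two ideas are borrowed. The first is the angle $\pi/6$. Johansson \cite[Theorem~3.1]{Jo12} uses
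a vertical line and a wedge with this angle when all $h_j$ lie on one side of the saddle point;
see also \cite{Ra}. In the bulk he uses a hyperbola whose asymptotes have the same angle
\cite[Section~2.3]{Jo12}, and at a critical point our Lemma~\ref{l:rays} is a degenerate case of
his computation. The second idea is to split the kernel into a left and a right part, as in
\cite{CP}; compare also \cite{HHN}. Our observation is that these straight contours admit exact
Gaussian bounds at \emph{every} real vertex $x$ with $(f_n^{(0)})'(x)<1$, however the $h_j$ are
placed on the two sides of $x$. So no saddle point has to be found, and each part of the kernel
gets its own vertices. One choice of vertices gives the Airy limit together with the tail bound.
A second choice shows that the eigenvalues beyond the gap are negligible in the whole gap at once.

To state the results, let $R_m^{(n)}$ be the $m$-point correlation function of $H_n$, so that
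\[
\mathbf{E}\Big\{\sum_{j_1,\dots,j_m\ \mathrm{distinct}}
\phi(\lambda_{j_1},\dots,\lambda_{j_m})\Big\}=\int_{\mathbb{R}^m}\phi\,R_m^{(n)}
\]
for bounded measurable $\phi$. Put
\[
E_n[\varphi]=\mathbf{E}\Big\{\prod_{j=1}^n(1-\varphi(\lambda_j))\Big\},\qquad
E_n(\Delta)=E_n[\mathbf{1}_\Delta].
\]
Thus $E_n(\Delta)$ is the probability that $\Delta$ contains no eigenvalue. The Airy kernel is
\cite{TW}
\begin{equation}\label{A}
A(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty\Ai(x+u)\Ai(y+u)\,du ,
\end{equation}
and $A_\Delta$ denotes the operator with this kernel in $L^2(\Delta)$. A point $\lambda_0$ is a
\emph{right hand edge} if, for some $\delta>0$, we have $\rho>0$ on
$[\lambda_0-\delta,\lambda_0)$ and $\rho=0$ on $[\lambda_0,\lambda_0+\delta]$. For such a point
we set
\begin{equation}\label{z0}
z_0=\lambda_0+f(\lambda_0+i0),\qquad
\beta=\inf\big(\supp N\cap(\lambda_0,\infty)\big),
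\end{equation}
with $\beta=\infty$ at the rightmost edge.

\begin{theorem}[\cite{Sh}]\label{thm:1}
Suppose that $H_n^{(0)}$ is non-random, that $N_n^{(0)}$ tends weakly to a measure $N^{(0)}$
with bounded support, and that $\lambda_0$ is a right hand edge. Suppose further that

(i) for some $\alpha>0$ and every compact $K\subset\mathbb{C}\setminus\supp N^{(0)}$,
\[
\max_{z\in K}|f_n^{(0)}(z)-f^{(0)}(z)|=O(n^{-2/3-\alpha});
\]

(ii) $z_0\notin\supp N^{(0)}$;

(iii) $\max_j\dist(h_j,\supp N^{(0)})\to0$ as $n\to\infty$.

\noindent Then the integral in
\begin{equation}\label{gamma}
\gamma=\Big(\int\frac{N^{(0)}(dh)}{(z_0-h)^3}\Big)^{-1/2}
\end{equation}
is positive, and the following statements hold.

(1) For every $m$, uniformly for $\xi_1,\dots,\xi_m$ in compact sets,
\begin{equation}\label{Un}
\lim_{n\to\infty}\frac{1}{(\gamma n)^{2m/3}}
R_m^{(n)}\Big(\lambda_0+\frac{\xi_1}{(\gamma n)^{2/3}},\dots,
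\lambda_0+\frac{\xi_m}{(\gamma n)^{2/3}}\Big)=\det\{A(\xi_i,\xi_j)\}_{i,j=1}^m .
\end{equation}

(2) If $\Delta$ is a bounded interval and $\Delta_n=\lambda_0+\Delta/(\gamma n)^{2/3}$, then
\begin{equation}\label{gap}
\lim_{n\to\infty}E_n(\Delta_n)=\det(1-A_\Delta).
\end{equation}
The same limit holds for $\Delta=[a,\infty)$ and $\Delta_n=[\lambda_0+a/(\gamma n)^{2/3},b]$,
where $b$ is fixed and either $\lambda_0<b<\beta$ or $b=\beta=\infty$.
\end{theorem}

\textit{Remarks}

1. The condition on $b$ is the requirement of \cite{Sh} that $\Delta_n$ contain no endpoint of
$\supp N$ other than $\lambda_0$. Left hand edges are reduced to right hand ones by passing to
$-H_n$.

2. In the arXiv version of \cite{Sh} the numerator of (\ref{A}) is printed with the opposite
sign. This is a misprint, since $A(x,x)$ is a limit of densities.

\begin{theorem}[\cite{Sh}]\label{thm:2}
Suppose that $H_n^{(0)}$ is random and independent of $M_n$. Let $N^{(0)}$ be a non-random
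probability measure with bounded support, and let $\lambda_0$ be a right hand edge of the measure
$N$ given by (\ref{Pastur}). Suppose that

(i) for some $\alpha>0$ and every compact $K\subset\mathbb{C}\setminus\supp N^{(0)}$,
\[
\sup_{z\in K}\mathbf{P}\big\{|f_n^{(0)}(z)-f^{(0)}(z)|>n^{-2/3-\alpha}\big\}\to0;
\]

(ii) $z_0\notin\supp N^{(0)}$;

(iii) $\max_j\dist(h_j,\supp N^{(0)})\to0$ in probability.

\noindent Let $\varphi:\mathbb{R}\to[0,1]$ be measurable with bounded support, and put
$\varphi_n(\lambda)=\varphi((\gamma n)^{2/3}(\lambda-\lambda_0))$. Then
\begin{equation}\label{gen}
\lim_{n\to\infty}E_n[\varphi_n]=\det(1-\varphi^{1/2}A\varphi^{1/2}).
\end{equation}
\end{theorem}

Section~2 derives Theorem~\ref{thm:1} from the determinant formula and two auxiliary
statements, which are proved in Section~3. Section~4 treats Theorem~\ref{thm:2}. Apart from
textbook facts, we use without proof only the properties of $f$ recalled above and the
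determinant formula. The letters $C$ and $c$ stand for positive constants that do not depend on
$n$ and may change from line to line. All estimates are meant for sufficiently large $n$.

\section{The proof of Theorem \ref{thm:1}}

Put
\[
\Phi_\lambda(z)=e^{n(z^2/2-\lambda z)}\prod_{j=1}^n(z-h_j),\quad
V_n(z)=z-f_n^{(0)}(z),\quad V(z)=z-f^{(0)}(z),
\]
so that
\begin{equation}\label{logder}
\Phi_\lambda'(z)/\Phi_\lambda(z)=n(V_n(z)-\lambda).
\end{equation}
The following formula is due to Br\'ezin and Hikami \cite{BH} and Johansson \cite{Jo01}. In this
form it is \cite[(2.1)]{Jo12} with $S=1/n$.

\begin{proposition}\label{p:det}
For non-random $H_n^{(0)}$ and $m\le n$ we have
$R_m^{(n)}(x_1,\dots,x_m)=\det\{K_n(x_i,x_j)\}_{i,j=1}^m$, where
\begin{equation}\label{K}
K_n(\lambda,\mu)=\frac{n}{(2\pi i)^2}\int_l dt\oint_L dv\,
\frac{\Phi_\mu(t)}{(t-v)\,\Phi_\lambda(v)} .
\end{equation}
Here $L$ goes once counterclockwise around all $h_j$, and $l$ is a vertical line to the right of
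$L$, directed upwards.
\end{proposition}

We need two more statements. The first concerns only the limiting measures.

\begin{proposition}\label{p:edge}
Let $\lambda_0$ be a right hand edge satisfying (ii). There is an interval $J=[z_0,z_1)$,
disjoint from $\supp N^{(0)}$, which $V$ maps onto $[\lambda_0,\beta)$, and $z_1=\infty$ if
$\beta=\infty$. Moreover, $V'>0$ on $(z_0,z_1)$ and
\begin{equation}\label{crit}
V(z_0)=\lambda_0,\qquad V'(z_0)=0,\qquad V''(z_0)=2\int\frac{N^{(0)}(dh)}{(z_0-h)^3}>0 .
\end{equation}
\end{proposition}

The second holds for every $n$ and arbitrary real $h_j$. It compares $\log|\Phi_\lambda|$ with
its Taylor polynomial of degree two.

\begin{lemma}\label{l:rays}
Let $\lambda\in\mathbb{R}$ and $x\in\mathbb{R}\setminus\{h_1,\dots,h_n\}$. For all real $y$ and
$r$,
\begin{align}
|\Phi_\lambda(x+iy)|&\le|\Phi_\lambda(x)|\exp\Big\{-\frac n2V_n'(x)y^2\Big\},\label{up}\\
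|\Phi_\lambda(x+re^{\pm i\pi/6})|&\ge|\Phi_\lambda(x)|
\exp\Big\{\frac{\sqrt3\,n}{2}(V_n(x)-\lambda)r+\frac n4V_n'(x)r^2\Big\}.\label{low}
\end{align}
\end{lemma}

\medskip
\textbf{Step 1. Splitting the kernel.}
Let $l(s)$ be the line $s+i\mathbb{R}$, directed upwards. Define the wedges
\[
L_-(x)=\{x-re^{\pm i\pi/6}:r\ge0\},\qquad L_+(x)=\{x+re^{\pm i\pi/6}:r\ge0\},
\]
with $L_-$ directed upwards and $L_+$ downwards. By (ii), (iii) and Proposition~\ref{p:edge}, any
fixed interval $[z_0,x]\subset J$ contains no $h_j$ when $n$ is large.

The inner integral in (\ref{K}) is a sum of residues at the points $h_j$. As a function of $t$,
each residue is a polynomial times $e^{n(t^2/2-\mu t)}$, because the zero of $\Phi_\mu(t)$ at
$h_j$ cancels the pole in $t$. Each residue may therefore be integrated over any vertical line.
Write $K_n=K_n^-+K_n^+$, where $K_n^-$ collects the residues to the left of $z_0$ and $K_n^+$
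those to the right. Since $1/\Phi_\lambda$ has Gaussian decay in the sectors of opening $\pi/3$
bounded by the wedges,
\begin{equation}\label{Kpm}
K_n^\pm(\lambda,\mu)=\frac{n}{(2\pi i)^2}\int_{l(s)}dt\int_{L_\pm(x)}dv\,
\frac{\Phi_\mu(t)}{(t-v)\,\Phi_\lambda(v)} .
\end{equation}
Here $x$ is any point such that $[z_0,x]$ contains no $h_j$, and $s$ is any point with $s>x$ for
$K_n^-$ and $s<x$ for $K_n^+$. The two parts may use different pairs $(x,s)$. In both cases
$|t-v|\ge|s-x|$ on the contours.

Let $\eps=\gamma^{2/3}n^{-1/3}$, so that $n\eps=(\gamma n)^{2/3}$ and $n\eps^3=\gamma^2$. Set
\[
\mathcal{K}_n^\pm(\xi,\eta)=\frac{e^{(\eta-\xi)z_0/\eps}}{n\eps}\,
K_n^\pm\Big(\lambda_0+\frac{\xi}{n\eps},\lambda_0+\frac{\eta}{n\eps}\Big),\qquad
\mathcal{K}_n=\mathcal{K}_n^-+\mathcal{K}_n^+ .
\]
The exponential factor cancels in determinants. So (\ref{Un}) will follow once we show that
$\mathcal{K}_n\to A$ uniformly on compact sets.

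\medskip
\textbf{Step 2. The left part.}
Put
\[
F_n(w)=\frac{\Phi_{\lambda_0}(z_0+\eps w)}{\Phi_{\lambda_0}(z_0)},\qquad
G_n(w)=\frac{F_n'(w)}{F_n(w)}=n\eps\big(V_n(z_0+\eps w)-\lambda_0\big).
\]
By (i), applied in a small disc around $z_0$, replacing $V_n$ by $V$ changes $G_n(w)$ by
$O(n^{-\alpha})$ for bounded $w$. Hence (\ref{crit}) and Taylor's formula give
\begin{equation}\label{G}
G_n(w)\to w^2\quad\text{uniformly on compact subsets of }\mathbb{C}.
\end{equation}
It follows that $G_n'(w)\to2w$ and $F_n(w)=\exp\int_0^wG_n\to e^{w^3/3}$ for every
$w\in\mathbb{C}$.

Take $x=z_0+\eps$ and $s=z_0+2\eps$ in (\ref{Kpm}), and rescale both variables:
\begin{equation}\label{Kminus}
\mathcal{K}_n^-(\xi,\eta)=\frac{1}{(2\pi i)^2}\int_{l(2)}dt\int_{L_-(1)}dv\,
\frac{F_n(t)}{F_n(v)}\,\frac{e^{\xi v-\eta t}}{t-v} .
\end{equation}
Write $t=2+iy$ and $v=1-re^{\pm i\pi/6}$ with $r\ge0$. We apply (\ref{up}) at $s$ and (\ref{low})
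at $x$. Since $G_n'(2)\to4$, $G_n(1)\to1$ and $G_n'(1)\to2$, we obtain
\begin{align*}
|F_n(t)|&\le|F_n(2)|\,e^{-G_n'(2)y^2/2}\le Ce^{-y^2},\\
|F_n(v)|&\ge|F_n(1)|\,e^{-\sqrt3\,G_n(1)r/2+G_n'(1)r^2/4}\ge e^{-r+r^2/3}.
\end{align*}
Thus, for $M\ge0$, $\xi\ge-M$ and all real $\eta$, the modulus of the integrand in (\ref{Kminus})
is at most
\[
Ce^{\xi-2\eta}\,e^{-y^2-r^2/3+(M+1)r}.
\]
Integrating this bound gives
\begin{equation}\label{tail}
|\mathcal{K}_n^-(\xi,\eta)|\le C_M\,e^{\xi-2\eta},\qquad\xi\ge-M .
\end{equation}
Dominated convergence gives, uniformly for bounded $\xi$ and $\eta$,
\begin{equation}\label{lim}
\mathcal{K}_n^-(\xi,\eta)\to\frac{1}{(2\pi i)^2}\int_{l(2)}dt\int_{L_-(1)}dv\,
\frac{e^{t^3/3-\eta t}\,e^{-v^3/3+\xi v}}{t-v}=A(\xi,\eta).
\end{equation}
For the last equality, insert $(t-v)^{-1}=\int_0^\infty e^{-u(t-v)}du$ and use (\ref{A}) together
with
\[
\Ai(\xi)=\frac1{2\pi i}\int_{l(2)}e^{t^3/3-\xi t}dt
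=\frac1{2\pi i}\int_{L_-(1)}e^{-v^3/3+\xi v}dv .
\]
These are the usual Airy integrals. Indeed, the rays can be turned about their vertices to the
directions $\pm\pi/3$ and $\pm2\pi/3$ respectively, and the integrands are $O(e^{-cr^2})$ at
distance $r$ from the vertex throughout the rotation.

\medskip
\textbf{Step 3. The right part.}
If $\beta=\infty$, then $J=[z_0,\infty)$ is at a positive distance from $\supp N^{(0)}$. By (iii)
no $h_j$ lies to the right of $z_0$, and $K_n^+=0$.

Let $\beta<\infty$ and fix $b\in(\lambda_0,\beta)$. By Proposition~\ref{p:edge} we can choose
points $s<x$ in $(z_0,z_1)$, independent of $n$, with $V(s)>b$. On $[s,x]$ we have $V>b$ and
$V'>0$. Since $V_n\to V$ uniformly in a complex neighborhood of $[s,x]$, it follows that
\[
V_n\ge b+c\quad\text{and}\quad V_n'\ge c\quad\text{on }[s,x].
\]
Let $\lambda\le b$ and $\mu\in\mathbb{R}$. Lemma~\ref{l:rays} gives
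\[
|\Phi_\mu(s+iy)|\le|\Phi_\mu(s)|e^{-cny^2/2},\qquad
|\Phi_\lambda(x+re^{\pm i\pi/6})|\ge|\Phi_\lambda(x)|e^{cnr^2/4},\quad r\ge0 .
\]
Insert these bounds in (\ref{Kpm}). The two Gaussian integrals absorb the factor $n$, and by
(\ref{logder})
\begin{equation}\label{right}
\begin{split}
|K_n^+(\lambda,\mu)|\le C\frac{|\Phi_\mu(s)|}{|\Phi_\lambda(x)|}
&=C\exp\Big\{n(\lambda-\mu)s-n\int_s^x(V_n(u)-\lambda)\,du\Big\}\\
&\le Ce^{n(\lambda-\mu)s-cn}.
\end{split}
\end{equation}
In particular, $|\mathcal{K}_n^+(\xi,\eta)|\le Ce^{Cn^{1/3}-cn}$ for bounded $\xi$ and $\eta$.
Together with (\ref{lim}), this proves assertion (1).

\medskip
\textbf{Step 4. Gap probabilities.}
Let $\varphi$ and $\varphi_n$ be as in Theorem~\ref{thm:2}. Expanding the product in
$E_n[\varphi_n]$, we get
\[
E_n[\varphi_n]=1+\sum_{m=1}^n\frac{(-1)^m}{m!}\int_{\mathbb{R}^m}
\det\{\mathcal{K}_n(\xi_i,\xi_j)\}_{i,j=1}^m\prod_{j=1}^m\varphi(\xi_j)\,d\xi_j .
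\]
By Hadamard's inequality the $m$th term is at most $C^mm^{m/2}/m!$ in modulus, so we may pass to
the limit term by term. This proves (\ref{gen}) for non-random $H_n^{(0)}$. The choice
$\varphi=\mathbf{1}_\Delta$ gives (\ref{gap}) for bounded $\Delta$.

Now let $\Delta_n=[\lambda_0+a/(n\eps),b]$. Take $T>\max(a,0)$ and put
$\Delta_n^T=\lambda_0+[a,T]/(n\eps)$. The probability that $\Delta_n\setminus\Delta_n^T$ contains
an eigenvalue is at most the expected number of eigenvalues in it. We use (\ref{tail}) with $M=0$
for $K_n^-$, and (\ref{right}) for $K_n^+$, which vanishes if $\beta=\infty$. This gives
\[
0\le E_n(\Delta_n^T)-E_n(\Delta_n)\le\int_{\lambda_0+T/(n\eps)}^bK_n(\lambda,\lambda)\,d\lambda
\le Ce^{-T}+Ce^{-cn},
\]
with constants independent of $T$. The kernel $A$ inherits the bound (\ref{tail}). By Hadamard's
inequality again, $\det(1-A_{[a,T]})\to\det(1-A_{[a,\infty)})$ as $T\to\infty$. Letting first
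$n\to\infty$ and then $T\to\infty$, we obtain the rest of assertion (2). $\quad\Box$

\medskip
\textit{Remarks}

1. Condition (i) was used only to obtain (\ref{G}) and the locally uniform convergence $V_n\to V$
on $\mathbb{C}\setminus\supp N^{(0)}$.

2. The same argument gives a version of (\ref{Un}) that assumes no convergence of $N_n^{(0)}$;
compare the Airy case of \cite{NV}. Let $z_n$ be real with $V_n'(z_n)=0$, and put
$\sigma_k=\sum_j(z_n-h_j)^{-k}$. Assume only that $\sigma_3>0$ and $\sigma_4=o(\sigma_3^{4/3})$.
Replace $z_0$, $\lambda_0$ and $\eps$ by $z_n$, $V_n(z_n)$ and $\sigma_3^{-1/3}$. The numbers
$u_j=\eps/(z_n-h_j)$ satisfy $\sum u_j^3=1$ and $\sum u_j^4\to0$, so
$G_n(w)=w^2\sum_ju_j^3/(1+u_jw)\to w^2$, and Step~2 applies. For $\mathcal{K}_n^+$, repeat Step~2
with the contours $l(2)$ and $L_+(3)$. The limit is zero by Cauchy's theorem, since the limiting
integrand is analytic in $v$ and has at least Gaussian decay to the right of $L_+(3)$. Hence
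(\ref{Un}) holds with center $V_n(z_n)$ and with $n\sigma_3^{-1/3}$ in place of $(\gamma n)^{2/3}$.

\section{Proof of auxiliary statements for Theorem~\ref{thm:1}}

\textbf{Proof of Proposition \ref{p:edge}.}
Arguments of this kind are standard; see \cite{Bi,SC,CP,Sh}. The function
$\omega(\zeta)=\zeta+f(\zeta)$ is continuous for $\Im\zeta\ge0$, and (\ref{Pastur}) says that
\begin{equation}\label{inv}
V(\omega(\zeta))=\zeta,\qquad\Im\zeta>0 .
\end{equation}

Let $\lambda\in(\lambda_0,\beta)$. Since $\lambda\notin\supp N$, the function $\omega$ is analytic
near $\lambda$ and real on the real axis, and
\[
\omega'(\lambda)=1+\int\frac{N(dx)}{(x-\lambda)^2}\ge1 .
\]
Its local inverse is therefore analytic near $\omega(\lambda)$ and real on the real axis. By
(\ref{inv}), this inverse coincides with $V$ above the axis. Hence $\Im f^{(0)}$ extends
continuously by zero to a real neighborhood of $\omega(\lambda)$, and the Stieltjes inversion
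formula shows that $\omega(\lambda)\notin\supp N^{(0)}$. It follows that
$V(\omega(\lambda))=\lambda$ and $V'(\omega(\lambda))=1/\omega'(\lambda)>0$.

The point $z_0=\omega(\lambda_0)$ is real because $\rho(\lambda_0)=0$. It lies outside
$\supp N^{(0)}$ by (ii), so $V(z_0)=\lambda_0$ by continuity. We may thus take
$J=\omega([\lambda_0,\beta))$. If $\beta=\infty$, then $\omega'\ge1$ gives $z_1=\infty$.

Next let $\lambda\uparrow\lambda_0$. Since $\Im\omega(\lambda)=\pi\rho(\lambda)>0$, the points
$\omega(\lambda)$ and $\overline{\omega(\lambda)}$ are distinct. Both tend to $z_0$, and by
(\ref{inv}) and continuity $V$ takes the value $\lambda$ at both. So $V$ is not injective in any
neighborhood of $z_0$, which means that $V'(z_0)=0$.

Finally, $V'''(x)=-6\int(x-h)^{-4}N^{(0)}(dh)<0$, so $V'$ is concave on $J$. Hence
$V''(z_0)\ge V'(x)/(x-z_0)>0$ for $x\in(z_0,z_1)$. $\quad\Box$

\medskip
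\textbf{Proof of Lemma \ref{l:rays}.}
Let $\psi(u)=(1+u)e^{-u+u^2/2}$. We have
\[
nV_n(x)=nx+\sum_j\frac1{x-h_j},\qquad nV_n'(x)=n-\sum_j\frac1{(x-h_j)^2},
\]
and therefore
\begin{equation}\label{prod}
\frac{\Phi_\lambda(x+w)}{\Phi_\lambda(x)}
=\exp\Big\{n(V_n(x)-\lambda)w+\frac n2V_n'(x)w^2\Big\}
\prod_{j=1}^n\psi\Big(\frac{w}{x-h_j}\Big).
\end{equation}
For $w=iy$ and $w=re^{\pm i\pi/6}$, the modulus of the exponential in (\ref{prod}) is the
exponential in (\ref{up}) and (\ref{low}) respectively. The numbers $x-h_j$ are real, of either
sign. So it suffices to check that
\[
|\psi(iy)|\le1\le|\psi(re^{\pm i\pi/6})|\qquad\text{for all real }y\text{ and }r .
\]
The first inequality holds because $|\psi(iy)|^2=(1+y^2)e^{-y^2}$. For the second, put
\[
g(r)=\log|\psi(re^{\pm i\pi/6})|^2=\log(1+\sqrt3\,r+r^2)-\sqrt3\,r+\frac{r^2}{2}.
\]
Then
\[
g'(r)=\frac{r^3}{1+\sqrt3\,r+r^2},
\]
and the denominator is positive on $\mathbb{R}$. Hence $g(r)\ge g(0)=0$. $\quad\Box$

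\section{Proof of Theorem \ref{thm:2}}

Realize all the matrices $H_n^{(0)}$ on one probability space. Let $X_n\in[0,1]$ be the
conditional expectation of $\prod_j(1-\varphi_n(\lambda_j))$ given $H_n^{(0)}$, so that
$E_n[\varphi_n]=\mathbf{E}\{X_n\}$. By bounded convergence, it is enough to find in every
subsequence a further subsequence along which $X_n$ tends almost surely to the right-hand side of
(\ref{gen}).

Put $D_n=V_n-V$ and keep $\eps=\gamma^{2/3}n^{-1/3}$. By (i) and (iii), each of the countably many
sequences
\[
\max_j\dist(h_j,\supp N^{(0)}),\qquad n\eps D_n(z_0),\qquad n\eps D_n(z_0+\eps),\qquad D_n(z),
\]
where $z$ runs over the non-real points of $\mathbb{Q}+i\mathbb{Q}$, tends to zero in probability.
For the third sequence we use the uniformity in (i). By the diagonal argument, every subsequence
has a further subsequence along which all of them tend to zero almost surely. Fix a realization
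for which they do.

Along this subsequence condition (iii) of Theorem~\ref{thm:1} holds. Hence, near any compact
subset of $\mathbb{C}\setminus\supp N^{(0)}$, the functions $D_n$ are eventually analytic and
uniformly bounded. By Vitali's theorem, $V_n\to V$ locally uniformly on
$\mathbb{C}\setminus\supp N^{(0)}$. Consequently
\[
G_n''(w)=\gamma^2V_n''(z_0+\eps w)\to2
\]
uniformly on compact sets. The second and third sequences, together with (\ref{crit}), give
$G_n(0)\to0$ and $G_n(1)\to1$. Thus $G_n(w)-w^2$ tends to zero at two points, and its second
derivative tends to zero locally uniformly. This implies (\ref{G}).

By Remark~1 of Section~2, Steps 1--4 apply to our realization. They give
$X_n\to\det(1-\varphi^{1/2}A\varphi^{1/2})$ along the subsequence, as required. $\quad\Box$

\begin{thebibliography}{99}

\bibitem{AEKS} J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger, D.~Schr\"oder, Correlated random matrices: band
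rigidity and edge universality. Ann. Probab. \textbf{48} (2020), 963--1001.

\bibitem{Bi} P.~Biane, On the free convolution with a semi-circular distribution. Indiana Univ.
Math. J. \textbf{46} (1997), 705--718.

\bibitem{BK} P.~M.~Bleher, A.~B.~J.~Kuijlaars, Large $n$ limit of Gaussian random matrices with
external source, part I. Commun. Math. Phys. \textbf{252} (2004), 43--76.

\bibitem{BH} E.~Br\'ezin, S.~Hikami, Extension of level-spacing universality. Phys. Rev. E
\textbf{56} (1997), 264--269.

\bibitem{CP} M.~Capitaine, S.~P\'ech\'e, Fluctuations at the edges of the spectrum of the full rank
deformed GUE. Probab. Theory Relat. Fields \textbf{165} (2016), 117--161.

\bibitem{CNV} T.~Claeys, T.~Neuschel, M.~Venker, Critical behavior of non-intersecting Brownian
motions. Commun. Math. Phys. \textbf{378} (2020), 1501--1537.

\bibitem{HHN} W.~Hachem, A.~Hardy, J.~Najim, Large complex correlated Wishart matrices:
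fluctuations and asymptotic independence at the edges. Ann. Probab. \textbf{44} (2016), 2264--2348.

\bibitem{Jo01} K.~Johansson, Universality of the local spacing distribution in certain ensembles of
Hermitian Wigner matrices. Commun. Math. Phys. \textbf{215} (2001), 683--705.

\bibitem{Jo12} K.~Johansson, Universality for certain Hermitian Wigner matrices under weak moment
conditions. Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{48} (2012), 47--79. Numbering as in
arXiv:0910.4467.

\bibitem{LS} J.~O.~Lee, K.~Schnelli, Edge universality for deformed Wigner matrices. Rev. Math.
Phys. \textbf{27} (2015), 1550018.

\bibitem{NV} T.~Neuschel, M.~Venker, Boundary asymptotics of non-intersecting Brownian motions:
Pearcey, Airy and a transition. arXiv:2212.03816.

\bibitem{Pa} L.~A.~Pastur, On the spectrum of random matrices. Theor. Math. Phys. \textbf{10}
(1972), 67--74.

\bibitem{Ra} M.~Rahman, The extreme statistics of some noncolliding Brownian processes.
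arXiv:2604.03206.

\bibitem{Sh} T.~Shcherbina, On universality of local edge regime for the deformed Gaussian Unitary
Ensemble. J. Stat. Phys. \textbf{143} (2011), 455--481; arXiv:1101.1813.

\bibitem{SC} J.~W.~Silverstein, S.-I.~Choi, Analysis of the limiting spectral distribution of large
dimensional random matrices. J. Multivariate Anal. \textbf{54} (1995), 295--309.

\bibitem{TW} C.~A.~Tracy, H.~Widom, Level-spacing distributions and the Airy kernel. Commun. Math.
Phys. \textbf{159} (1994), 151--174.

\end{thebibliography}

\end{document}
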